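# A short proof of the sharp embedding of dyadic $A_1$ into $A_\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rey determined the largest possible value of $w(E)$ for a set $E$ of given measure and a dyadic $A_1$ weight $w$ with given mean, given infimum and bounded characteristic. We prove his formula, in every dimension and for all parameters, without the Bellman function method. The upper bound follows by iterating one Calderón–Zygmund inequality for $\int(w-\lambda)_+$. A single explicit weight attains the bound for all values of $|E|$.

## 1. The theorem and its background

By translation and dilation we may work on $P=[0,1)^d$. All cubes below are half-open dyadic subcubes of $P$, including $P$ itself. Each has $N=2^d$ children. Write $w(E)=\int_E w$, $\langle w\rangle_R=w(R)/|R|$ and $t_+=\max(t,0)$.

Fix $Q\ge1$. Let $\mathcal A_Q$ be the class of integrable $w\ge0$ on $P$ such that
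$$
w\ge \frac{\langle w\rangle_R}{Q}\quad\text{a.e. on }R,\qquad\text{for every cube }R. \tag{1}
$$
Equivalently, $Mw\le Qw$ a.e., where $M$ is the dyadic maximal operator on $P$. These are the weights with dyadic $A_1$ characteristic at most $Q$. For $0\le x\le1$ and $0<m\le y\le Qm$, define
$$
\mathbb B(x,y,m)=\sup\bigl\{w(E):\ w\in\mathcal A_Q,\ \langle w\rangle_P=y,\ \operatorname{ess\,inf}w=m,\ E\subseteq P,\ |E|=x\bigr\}.
$$
Put
$$
\eta=1-\frac{N-1}{NQ}\in\Bigl[\frac1N,1\Bigr),\qquad L=N\eta\ge1,\qquad \epsilon=-\frac{\log\eta}{\log N}\in(0,1].
$$
Let $f$ be the piecewise linear interpolant of $Qx^\epsilon$ at the points $N^{-k}$, $k\ge0$. Thus $f(0)=0$, $f(N^{-k})=Q\eta^k$, and $f$ is affine on each interval $[N^{-k-1},N^{-k}]$.

**Theorem** (Rey [6]). *For $0\le x\le1$ and $0<m\le y\le Qm$,*
$$
\mathbb B(x,y,m)=m\cdot
\begin{cases}
x+y/m-1, & y/m\le 1+(Q-1)x,\\[4pt]
\dfrac{y/m-1}{Q-1}\,f\Bigl(x\,\dfrac{Q-1}{y/m-1}\Bigr), & y/m>1+(Q-1)x,
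\end{cases}
$$
*and the supremum is attained. In particular, $\mathbb B(x,Q,1)=f(x)$.*

Since $f(1)=Q$, the two expressions agree on the dividing line wherever the second is defined.

**Previous work.** The qualitative embedding $A_1\subset A_\infty$ follows from the reverse Hölder inequality of Coifman and Fefferman [1]. For dyadic $A_1$ weights, Melas [3] proved a sharp $L^p$ bound for $Mw$ in the optimal range $L^p<N$. Osękowski [5] reproved it with Bellman functions and obtained the endpoint weak-type bound. Nikolidakis [4] showed that the decreasing rearrangement of $w$ has $A_1$ characteristic at most $QL$.

The exact formula above is due to Rey, and his is the only earlier proof I know of. He reduces a Bellman inequality for $N$-tuples of points to three conditions on a function of two variables. He verifies these conditions for the candidate and invokes the Bellman majorization principle. Extremizers are then built by a recursion followed by an infinite concatenation procedure.

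**What is new.** The contribution here is the proof. The lemma in Section 2 replaces the whole Bellman argument, and one weight, independent of $x$, gives the lower bound. The proof occupies Sections 2 and 3 and uses nothing deeper than Lebesgue's differentiation theorem. Section 4 shows that the same weight also maximizes $\int\Phi(w)$ for every convex $\Phi$.

**Borrowed ideas.** Comparing functions through the integrals $\int(w-\lambda)_+$ goes back to Hardy, Littlewood and Pólya [2]. The constant $L$ appears in [3] as a bound on the growth of averages, and stopping at height $Q\lambda$ is used in [4]. The affine functions $\ell_k$ below are the faces of Rey's function. For $y=Q$, our weight is the fixed point of his recursion.

## 2. The key inequality

**Lemma.** *If $w\in\mathcal A_Q$ and $\langle w\rangle_P\le Q\lambda$, then*
$$
\int_P(w-\lambda)_+\ \le\ \eta\int_P\Bigl(w-\frac\lambda L\Bigr)_+ .
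$$

*Proof.* The right side equals $\int_P(\eta w-\lambda/N)_+$. Call a cube *heavy* if the average of $w$ over it exceeds $Q\lambda$. Let $\mathcal S$ consist of the maximal cubes among those that have a heavy child. These cubes are disjoint. We compare the two integrals off $\bigcup\mathcal S$ and on each $S\in\mathcal S$.

A point outside $\bigcup\mathcal S$ lies in no heavy cube. By Lebesgue's differentiation theorem, $w\le Q\lambda$ at almost every such point. Since $(1-\eta)Q=1-1/N$, this inequality is equivalent to
$$
w-\lambda\le\eta w-\lambda/N,
$$
and we take positive parts.

Now let $S\in\mathcal S$ and $a=\langle w\rangle_S$. The cube $S$ is not heavy. This holds by hypothesis if $S=P$, and by maximality otherwise. So $a/Q\le\lambda$, and (1) gives $\min(w,\lambda)\ge a/Q$ a.e. on $S$. On a heavy child of $S$, (1) gives $\min(w,\lambda)=\lambda$ a.e. Therefore
$$
\begin{aligned}
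\bigl\langle(w-\lambda)_+\bigr\rangle_S
&=a-\bigl\langle\min(w,\lambda)\bigr\rangle_S\\
&\le a-\frac{N-1}{N}\cdot\frac aQ-\frac\lambda N
=\eta a-\frac\lambda N
\le\bigl\langle(\eta w-\lambda/N)_+\bigr\rangle_S .
\end{aligned}
$$
Adding up the pieces proves the lemma. ∎

## 3. Proof of the theorem

Dividing $w$ by $m$, we may assume $m=1$. If $y=1$, then $w=1$ a.e. and $\mathbb B=x$, as claimed. This covers the case $Q=1$. So assume $1<y\le Q$, and put
$$
\theta=\frac{y-1}{Q-1}\in(0,1].
$$
We must show that $\mathbb B(x,y,1)$ equals $x+y-1$ for $x\ge\theta$, and $\theta f(x/\theta)$ for $x\le\theta$.

**Upper bound.** Let $w\in\mathcal A_Q$ satisfy $w\ge1$ and $\langle w\rangle_P=y$. The lemma with $\lambda=L,L^2,\dots,L^k$ gives
$$
\int_P(w-L^k)_+\le\eta^k\int_P(w-1)_+=\eta^k(y-1)\qquad(k\ge0). \tag{2}
$$
Since $w\le L^k+(w-L^k)_+$, every set $E$ of measure $x$ satisfies
$$
w(E)\le \ell_k(x):=L^kx+\eta^k(y-1)\qquad(k\ge0). \tag{3}
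$$

**The extremal weight.** Partition $U_0=[0,\theta)\times[0,1)^{d-1}$ into its maximal dyadic cubes $R_i$. In each, choose a chain $R_i=R_i^0\supset R_i^1\supset\cdots$ in which every cube is a child of the preceding one. The sets $U_k=\bigcup_iR_i^k$ decrease, and $|U_k|=\theta N^{-k}$. Define, almost everywhere,
$$
W=1\ \text{ on }P\setminus U_0,\qquad W=L^k\ \text{ on }U_k\setminus U_{k+1}\quad(k\ge0).
$$
Summing a geometric series with ratio $L/N=\eta$ gives
$$
\langle W\rangle_{R_i^k}=L^k\,\frac{1-1/N}{1-\eta}=QL^k,
\qquad\text{so}\qquad W(U_k)=\theta Q\eta^k. \tag{4}
$$
Hence $\langle W\rangle_P=\theta Q+1-\theta=y$. Clearly $\operatorname{ess\,inf}W=1$.

We check (1). A cube contained in some $R_i$ is either a cube on which $W$ is constant, or one of the $R_i^k$, where $W\ge L^k$ and (4) applies. Any other cube contains every $R_i$ that it meets. The average of $W$ over it is then a convex combination of $Q$ and $1$, so it is at most $Q\le QW$. Thus $W\in\mathcal A_Q$.

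**Equality.** If $x\ge\theta$, choose $E\supseteq U_0$ with $|E|=x$. Then $W(E)=y-(1-x)=\ell_0(x)$. By (3), $\mathbb B(x,y,1)=x+y-1$.

If $\theta N^{-k-1}\le x\le\theta N^{-k}$ with $k\ge0$, choose $E$ with $U_{k+1}\subseteq E\subseteq U_k$ and $|E|=x$. Since $W=L^k$ on $U_k\setminus E$,
$$
W(E)=\theta Q\eta^k-L^k(\theta N^{-k}-x)=L^kx+\theta(Q-1)\eta^k=\ell_k(x).
$$
By (3), $\mathbb B(x,y,1)=\ell_k(x)$. So $\mathbb B(\cdot,y,1)$ is affine on each interval $[\theta N^{-k-1},\theta N^{-k}]$ and takes the value $\theta Q\eta^k$ at $\theta N^{-k}$. It also vanishes at $0$. It therefore equals $\theta f(x/\theta)$ on $[0,\theta]$. ∎

## 4. Two consequences

The first is the embedding announced in the abstract of [6].

**Corollary 1.** *If $w\in\mathcal A_Q$, $w(P)>0$ and $E\subseteq P$ is measurable, then*
$$
\frac{w(E)}{w(P)}\le\frac{f(|E|)}{Q}\le|E|^\epsilon .
$$

*Proof.* By (1) we may normalize $\operatorname{ess\,inf}w=1$, and then $y=w(P)\in[1,Q]$. The case $|E|=0$ is trivial, so let $x=|E|\in[N^{-k-1},N^{-k}]$. Inequality (3), whose proof also applies when $y=1$, gives
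$$
\frac{w(E)}{y}\le\eta^k\Bigl(1-\frac{1-N^kx}{y}\Bigr)\le\eta^k\Bigl(1-\frac{1-N^kx}{Q}\Bigr)=\frac{f(x)}Q .
$$
Finally, $f(x)\le Qx^\epsilon$ because $x^\epsilon$ is concave. ∎

The second says that $W$ is extremal for every convex integral functional.

**Corollary 2.** *Let $w\in\mathcal A_Q$ satisfy $w\ge1$ and $\langle w\rangle_P=y\in(1,Q]$. Let $\theta$ and $W$ be as in Section 3. For every convex $\Phi:(0,\infty)\to\mathbb R$,*
$$
\int_P\Phi(w)\le\int_P\Phi(W)=(1-\theta)\Phi(1)+\theta\,\frac{N-1}{N}\sum_{k\ge0}N^{-k}\Phi(L^k),
$$
*where the value $+\infty$ is allowed.*

*Proof.* Put $H_w(t)=\int_P(w-t)_+$. By (4) and (2),
$$
H_W(L^k)=W(U_k)-L^k|U_k|=\eta^k(y-1)\ge H_w(L^k).
$$
The function $H_w$ is convex, while $H_W$ is affine on each interval $[L^k,L^{k+1}]$. As $L>1$, it follows that $H_w\le H_W$ on $[1,\infty)$. For $s\ge1$,
$$
\Phi(s)=\Phi(1)+\Phi'(1+)(s-1)+\int_{(1,\infty)}(s-t)_+\,d\mu(t),
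$$
where $\mu=\Phi''$ is a positive measure. Since $w$ and $W$ have the same mean, Tonelli's theorem gives the claim. ∎

For example, let $Q>1$, $p\ge1$ and $L^p<N$. Scale a nonzero $w\in\mathcal A_Q$ so that $\langle w\rangle_P=Q$. Then $w\ge1$ by (1), and Corollary 2 with $\theta=1$ gives
$$
\int_P(Mw)^p\le Q^p\int_Pw^p\le\frac{N-1}{N-L^p}\,\langle w\rangle_P^p .
$$
Equality holds for $W$, because (4) gives $MW=QW$ a.e. when $\theta=1$. This recovers the sharp $L^p$ inequality of Melas [3].
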